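\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
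\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symplectic Torelli groups via a tree of spherical objects]{Symplectic Torelli groups of $K3$ surfaces\\ via a tree of spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheridan and Smith showed that the symplectic Torelli group of a $K3$ surface can surject onto a free group of infinite rank. Their proof combines homological mirror symmetry with the theorem of Bayer and Bridgeland on spaces of stability conditions. We give a shorter proof, which keeps the mirror equivalence but uses neither stability conditions nor the Torelli theorem. The key step is a ping-pong argument with t-structures, which arranges the spherical objects on a double plane or quartic of Picard rank one into a tree.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a $K3$ surface with a K\"ahler form. Dehn twists make it easy to find elements of its symplectic mapping class group. Quotients are harder to find, since they require control of every symplectomorphism. This paper obtains such control, in two examples, from an action on a tree.

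\subsection{Context}

Write $K(X,\omega)\subset I(X,\omega)\subset \pi_0\Symp(X,\omega)$ for the subgroup of smoothly trivial classes and for the \emph{symplectic Torelli group} of classes acting trivially on $H^*(X;\Z)$. The squared Dehn twist in a Lagrangian sphere lies in $K(X,\omega)$ \cite{SeiDehn}.

Sheridan and Smith \cite{SS} found examples in which $I(X,\omega)$ has a free quotient of infinite rank. Smirnov \cite{Smi} later used Seiberg--Witten theory to prove that $K(X,\omega)$ is infinitely generated for a much larger class of K\"ahler forms; see also Mu\~noz-Ech\'aniz \cite{ME}. Those gauge-theoretic arguments produce abelian quotients of $K(X,\omega)$. For the free quotient of $I(X,\omega)$, we know of no earlier proof besides the original one.

\subsection{Results}

We reprove the main theorem of \cite{SS}, for both of the surfaces treated there and including its refinement to $K(X,\omega)$. The terminology is recalled in Section \ref{sec:examples}.

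\begin{thm}[Sheridan--Smith]\label{thm:main}
Let $X$ be the mirror double plane or the mirror quartic, with an ambient-irrational K\"ahler form $\omega$. There is a surjection from $I(X,\omega)$ to a free group of countably infinite rank whose restriction to $K(X,\omega)$ is also surjective. In particular, neither group is finitely generated.
\end{thm}

The theorem follows from a statement about the mirror. Let $Y$ be a smooth double plane or quartic $K3$ surface of Picard rank one, over an algebraically closed field of characteristic zero. Let $\Sigma$ be the set of spherical objects of its bounded derived category $\D(Y)$, up to isomorphism and shift. Let $G^0$ be the group of permutations of $\Sigma$ induced by autoequivalences which preserve all Mukai vectors.

\begin{thm}\label{thm:tree}
The set $\Sigma$ is one of the two classes of vertices of a countable bipartite tree, to which the action of $G^0$ extends. This action is free on the edges and on the other class of vertices. The stabiliser of $S\in\Sigma$ is infinite cyclic, generated by the squared spherical twist $T_S^2$.
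\end{thm}

\begin{rmk}
Bayer and Bridgeland \cite{BB} determined the autoequivalence group of every complex projective $K3$ surface of Picard rank one, and free and free product descriptions of the groups involved are known consequences, cf.\ \cite{Kaw,NV,SS}. What we offer is a direct proof in the two degrees needed for Theorem \ref{thm:main}.
\end{rmk}

\subsection{Outlines}

The proof in \cite{SS} compares the monodromy of a moduli space of $K3$ surfaces with the deck group of a space of stability conditions on the mirror. Besides the mirror equivalence \cite{GP}, it uses Bridgeland's covering theorem \cite{Bri}, the simple connectivity theorem of \cite{BB}, the global Torelli theorem, the description of the action of autoequivalences on integral cohomology, the bijectivity of the open--closed map, and a Lefschetz principle for autoequivalences. Of these we keep only the mirror equivalence. The rest is replaced by the following argument.

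\begin{itemize}
\item For any bounded t-structure, the Mukai vectors of the cohomology objects of a spherical object lie in one half of a double cone. So each t-structure gives each spherical object a \emph{sign} (Section \ref{sec:prelim}).
\item Fix the tilt of $\Coh(Y)$ at slope zero. Put $T=T_{\cO}$ and $g=T(-)\otimes\cO(1)$. Every $T$-orbit in $\Sigma\setminus\{\cO\}$ has exactly one positive element, and every $g$-orbit has exactly one negative element. Induction on a degree, and ping-pong, then produce the tree (Section \ref{sec:auteq}).
\item By mirror symmetry $I(X,\omega)$ acts on this tree, and Bass--Serre theory gives the free quotient (Sections \ref{sec:hms} and \ref{sec:symp}).
\end{itemize}

\begin{rmk}
Several ideas are borrowed. The strategy of passing to a mirror of Picard rank one is that of \cite{SS}. The spectral sequence argument in Lemma \ref{lem:sign} is due, for the standard t-structure, to Ishii and Uehara \cite{IU}. The two halves of the cone are central to \cite{BB}. Simplifying an object by reducing its length or width is a theme of \cite{IU,BB,BDL,HW}, and Keating \cite{Kea} applied ping-pong to Dehn twists. Lemmas \ref{lem:simple} and \ref{lem:diagonal} are instances of known facts about tilted hearts, cf.\ \cite{Bri,HuyAb}; we include short proofs.
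\end{rmk}

\subsection{Further questions}

We have not removed homological mirror symmetry from the proof, and it remains a deep input. It provides a t-structure on the Fukaya category, together with the functors $T$ and $g$. Can these be constructed directly on $X$?

\section{Preliminaries}\label{sec:prelim}

Throughout Sections \ref{sec:prelim} and \ref{sec:auteq}, $Y$ is as in Theorem \ref{thm:tree}. Thus $\Pic(Y)$ is generated by $\cO(1)=\cO(H)$ with $H^2=2n$, where $n=1$ for the double plane and $n=2$ for the quartic. We put $m=n+2=h^0(\cO(1))$. Autoequivalences are exact and linear over the ground field.

\subsection{The Mukai lattice}

We write the Mukai vector $(r,dH,s)$ of an object $E$ as $v(E)=(r,d,s)$, and put $\rk=r$ and $\deg=d$. The \emph{slope} is $d/r$. The Euler form is
\[
\chi\big((r,d,s),(r',d',s')\big)=rs'+r's-2ndd'.
\]
The set $\{v\in\R^3:\chi(v,v)>0\}$ is the disjoint union of the convex cones
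\[
C=\{rs>nd^2,\ r>0\}\quad\text{and}\quad -C.
\]
Since $rs'+r's\ge 2\sqrt{rsr's'}$ on $C\times C$, the form $\chi$ is strictly positive there.

Serre duality reads $\Hom^p(E,F)\cong\Hom^{2-p}(F,E)^*$, so $h(E,F)=\sum_p\dim\Hom^p(E,F)$ is symmetric. An object $S$ is \emph{spherical} if $\Hom^p(S,S)$ has dimension one for $p=0,2$ and vanishes otherwise. Its twist $T_S$ is an autoequivalence \cite{ST}, defined by triangles
\[
\Hom^*(S,E)\otimes S\to E\to T_SE.
\]
We have $T_SS\cong S[-1]$, and $\Phi T_SE\cong T_{\Phi S}\Phi E$ for every autoequivalence $\Phi$.

\subsection{Hearts and tilts}

By a \emph{heart} we mean the heart $\cA$ of a bounded t-structure on $\D(Y)$. For $E\neq0$, let $a_\cA(E)$ and $b_\cA(E)$ be the least and greatest $i$ with $H^i_\cA(E)\neq0$, and put
\[
w_\cA(E)=\sum_i v\big(H^i_\cA(E)\big).
\]
There are no signs in this sum, so it is unchanged when $E$ is shifted. For an autoequivalence $\Phi$ we have $w_{\Phi\cA}(\Phi E)=\Phi\, w_\cA(E)$.

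Write $\cA\le\cB$ if $\D^{\le0}_\cB\subset\D^{\le0}_\cA$, or equivalently $\D^{\ge0}_\cA\subset\D^{\ge0}_\cB$. We call $\cB$ a \emph{tilt} of $\cA$ if $\cA\le\cB\le\cA[1]$. This is equivalent to $\cB\subset\D_\cA^{[-1,0]}$, and also to $\cA\subset\D_\cB^{[0,1]}$. In that case $(\cA\cap\cB,\ \cA\cap\cB[-1])$ is a torsion pair in $\cA$, whose tilt in the usual sense is $\cB$ \cite[Lemma 1.1.2]{Pol}. So for each $E$ there are exact sequences
\begin{equation}\label{eq:tilt}
0\to P^i\to H^i_\cA(E)\to Q^i\to0,\qquad 0\to Q^{i-1}[1]\to H^i_\cB(E)\to P^i\to 0
\end{equation}
in $\cA$ and $\cB$ respectively, with $P^i\in\cA\cap\cB$ and $Q^i\in\cA\cap\cB[-1]$. In particular, each of $a(E)$ and $b(E)$ increases by $0$ or $1$ on passing from $\cA$ to $\cB$, and
\begin{equation}\label{eq:w}
w_\cA(E)-w_\cB(E)=2\sum_i v(Q^i).
\end{equation}

\subsection{The sign of a spherical object}

\begin{lem}\label{lem:sign}
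Let $\cA$ be a heart, and write $H^i=H^i_\cA$.
\begin{enumerate}
\item For all objects $E$ and $F$ we have $h(E,F)\ge-\chi(w_\cA(E),w_\cA(F))$.
\item If $E$ is spherical, then $\Hom^1(H^iE,H^jE)=0$ for all $i,j$. Moreover, the Mukai vectors of the non-zero $H^iE$ lie either all in $C$ or all in $-C$.
\end{enumerate}
\end{lem}

\begin{proof}
Filtering $E$ and $F$ by their truncations gives the usual spectral sequence
\[
\mathsf{E}_2^{p,q}=\bigoplus_i\Hom^p(H^iE,H^{i+q}F)\ \Longrightarrow\ \Hom^{p+q}(E,F),
\]
where $\Hom^p$ is taken in $\D(Y)$. By Serre duality it is supported in the columns $p=0,1,2$, so the column $p=1$ survives. Hence
\[
h(E,F)\ \ge\ \sum_{i,j}\dim\Hom^1(H^iE,H^jF)\ \ge\ -\chi(w_\cA(E),w_\cA(F)).
\]
Now let $F=E$ be spherical. In total degrees $\le1$ the abutment is spanned by the identity, which has non-zero image in $\mathsf{E}_2^{0,0}$. So $\mathsf{E}_2^{1,q}=0$ for $q\le0$, and then for all $q$ by Serre duality. It follows that $\chi(H^iE,H^jE)\ge0$, with strict inequality if $i=j$ and $H^iE\ne0$. This gives the last assertion.
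\end{proof}

\begin{defn}
The \emph{sign} $\eps_\cA(E)\in\{\pm1\}$ of a spherical object is defined by $w_\cA(E)\in\eps_\cA(E)\cdot C$.
\end{defn}

Thus $\eps_\cA(E)$ is the sign of $\rk w_\cA(E)$, and it can be read off from any one non-zero cohomology object.

\begin{lem}\label{lem:same}
Let $E$ be spherical and let $\cB$ be a tilt of $\cA$. If $a_\cA(E)=a_\cB(E)$ and $b_\cA(E)=b_\cB(E)$, then $\eps_\cA(E)=\eps_\cB(E)$.
\end{lem}

\begin{proof}
Call the common values $a$ and $b$. In \eqref{eq:tilt} we have $Q^{a-1}=Q^b=0$, so $P^a=H^a_\cB(E)$ and $P^b=H^b_\cA(E)$. Consider the exact sequence
\[
\Hom(P^b,Q^a)\to\Hom^1(P^b,P^a)\to\Hom^1\big(H^b_\cA(E),H^a_\cA(E)\big).
\]
The first term vanishes by the torsion pair property, and the last by Lemma \ref{lem:sign}. So $\chi(P^b,P^a)\ge0$, and $v(P^a)$ and $v(P^b)$ lie in the same cone.
\end{proof}

\begin{cor}\label{cor:triangle}
Let $E$ be spherical and let $\cA_0\le\cA_1\le\cA_2\le\cA_3=\cA_0[1]$ be hearts. Then the four signs $\eps_{\cA_j}(E)$ do not alternate.
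\end{cor}

\begin{proof}
Each heart is a tilt of the preceding one. Each of $a(E)$ and $b(E)$ increases at exactly one of the three steps, so at some step neither increases.
\end{proof}

\section{Derived autoequivalences of double planes and quartics}\label{sec:auteq}

In this section we prove Theorem \ref{thm:tree}.

\subsection{Two autoequivalences and a heart}

Put $T=T_\cO$ and $gE=TE\otimes\cO(1)$. On Mukai vectors,
\begin{equation}\label{eq:matrices}
T(r,d,s)=(-s,\ d,\ -r),\qquad g(r,d,s)=(-s,\ d-s,\ 2nd-r-ns).
\end{equation}
Both maps exchange $C$ and $-C$. We use the standard relations
\begin{equation}\label{eq:relation}
g^3\cong\iota^*[1]\quad(n=1),\qquad g^4\cong[2]\quad(n=2),
\end{equation}
where $\iota$ is the covering involution; see \cite[Section 3]{Kuz}, and also \cite{CK} for the quartic. They come from Beilinson's resolution of the diagonal. For the natural map $f\colon Y\to\bP^{m-1}$, that resolution identifies $T_{\cO(1)}\cdots T_{\cO(m)}=g^m(-\otimes\cO(-m))$ with the cone of $f^*f_*\to\mathrm{id}$. This cone is $\iota^*(-)\otimes\cO(-3)[1]$ for the double plane and $(-)\otimes\cO(-4)[2]$ for the quartic.

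For $\beta\in\Q$, let $\Coh^\beta$ be the usual tilt of $\Coh(Y)$ at slope $\beta$. Its objects have cohomology sheaves in degrees $-1$ and $0$ only, with $\cH^{-1}$ torsion-free of Harder--Narasimhan slopes $\le\beta$, and $\cH^0/\text{torsion}$ of Harder--Narasimhan slopes $>\beta$. If $\beta<\beta'$ then $\Coh^{\beta'}$ is a tilt of $\Coh^\beta$. The function
\[
\deg_\beta=\deg-\beta\rk
\]
is non-negative on $\Coh^\beta$. It vanishes on an object exactly when $\cH^0$ has finite length and $\cH^{-1}$ is zero or slope-semistable of slope $\beta$. From now on $\cA=\Coh^0$.

\begin{lem}\label{lem:simple}
\leavevmode
\begin{enumerate}
\item The object $\cO[1]$ is simple in $\cA$.
\item The heart $\cA$ is a tilt of $T\cA$, and $T\cA\cap\cA[-1]$ consists of the direct sums of copies of $\cO$.
\item The heart $g\cA$ is a tilt of $\Coh^\beta$ for every $\beta<1$, and $\deg_1\ge0$ on $g\cA$.
\end{enumerate}
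\end{lem}

\begin{proof}
(1) Let $0\to A\to\cO[1]\to B\to0$ be exact in $\cA$. Then $\deg A=0$, so $\cH^0A$ has finite length. Also $\cH^0B=0$, and there is an exact sequence
\[
0\to\cH^{-1}A\to\cO\to\cH^{-1}B\to\cH^0A\to0.
\]
Recall that $\cH^{-1}B$ is torsion-free. If the middle map vanishes, it follows that $B=0$. Otherwise that map is injective, and it splits because $\Ext^1(\cH^0A,\cO)=0$. Then $A=0$.

(2) Let $S=\cO[1]$ and $A\in\cA$. By (1), the evaluation map $\Hom(S,A)\otimes S\to A$ is injective in $\cA$. The triangle defining $TA=T_SA$ therefore shows that $TA\in\D^{[0,1]}_\cA$, with $H^1_\cA(TA)=\Hom^2(S,A)\otimes S$. Together with $TS=\cO$, this proves (2).

(3) We have just seen that each object of $T\cA$ is built by extensions from an object of $\cA$ and copies of $\cO$. So each object of $g\cA$ is built from an object of $\Coh^1$ and copies of $\cO(1)$. These pieces have $\deg_1\ge0$, and have $\Coh^\beta$-cohomology only in degrees $-1$ and $0$.
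\end{proof}

\begin{defn}
Call $E\in\Sigma$ \emph{positive} or \emph{negative} according to the sign $\eps_\cA(E)$. Its \emph{height} is the non-negative integer $\ell(E)=\deg w_\cA(E)$.
\end{defn}

For example, $\cO$ is negative of height $0$, and $g\cO=\cO(1)$ is positive of height $1$. By \eqref{eq:relation}, $g^m$ preserves signs and heights.

\subsection{Orbits of the twist}

\begin{prop}\label{prop:T}
Let $E\in\Sigma$. Then $\ell(TE)=\ell(E)$. If $E\ne\cO$, there is exactly one $k\in\Z$ for which $T^kE$ is positive.
\end{prop}

\begin{proof}
Put $\cA_k=T^{-k}\cA$ and $S_k=\cO[k+1]$. By Lemma \ref{lem:simple}, $S_k$ is simple in $\cA_k$, the heart $\cA_{k+1}$ is a tilt of $\cA_k$, and the objects $Q^i$ for this tilt are sums of copies of $S_k$. Since $\deg S_0=0$ and $T$ preserves degrees, \eqref{eq:w} gives $\ell(TE)=\ell(E)$.

Write $a_k$, $b_k$, $\eps_k$ for the invariants of $E$ with respect to $\cA_k$. Let $A_k,B_k\in\cA_k$ be the cohomology objects in degrees $a_k$ and $b_k$. Since $T$ exchanges the cones, $T^kE$ is positive if and only if $\eps_k=(-1)^k$. From \eqref{eq:tilt} we read off:
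\begin{enumerate}
\item[(i)] $b_{k+1}>b_k$ if and only if $\Hom(B_k,S_k)\ne0$, and then $B_{k+1}$ is a sum of copies of $S_{k+1}$;
\item[(ii)] if $a_{k-1}<a_k$, then $S_k$ is a subobject of $A_k$.
\end{enumerate}

\emph{Existence.} Choose $k$ minimising $b_k-a_k$. Suppose that both $b_{k+1}>b_k$ and $a_{k-1}<a_k$. Then the composite $B_k\twoheadrightarrow S_k\hookrightarrow A_k$ is a non-zero element of
\[
\Hom(B_k,A_k)=\Hom^{a_k-b_k}(E,E).
\]
As $E$ is spherical, $a_k=b_k$ and the composite is an isomorphism. So $E$ is a shift of $S_k$, which was excluded. Hence $b_{k+1}=b_k$ or $a_{k-1}=a_k$. By minimality, $(a_k,b_k)$ equals $(a_{k+1},b_{k+1})$ in the first case and $(a_{k-1},b_{k-1})$ in the second. By Lemma \ref{lem:same} two consecutive signs $\eps_j$ agree, so one of them equals $(-1)^j$.

\emph{Uniqueness.} It suffices to show that $\eps_0=1$ implies $\eps_k=(-1)^{k+1}$ for all $k\ge1$. Since $-v(S_0)\in C$, equation \eqref{eq:w} gives $\eps_1=1$. Next we claim that $\Hom(B_1,S_1)\neq0$. If $b_1>b_0$, this follows from (i). If $b_1=b_0$, then $B_0$ is a quotient of $B_1$ in $\cA_1$ by \eqref{eq:tilt}, and
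\[
\Hom(B_0,S_1)=\Hom^1(B_0,S_0)\ne0
\]
because $\chi(B_0,S_0)<0$. This proves the claim. By (i) and induction, $B_k$ is a sum of copies of $S_k$ for all $k\ge2$, so $\eps_k=(-1)^{k+1}$.
\end{proof}

\subsection{Orbits of the rotation}

The next lemma is needed only for the quartic.

\begin{lem}\label{lem:diagonal}
If $n=2$, the involution $\Psi=g^2[-1]$ preserves $\deg_{1/2}$ and the heart $\cM=\Coh^{1/2}$.
\end{lem}

\begin{proof}
By \eqref{eq:matrices}, $\Psi(r,d,s)=(4d-r-2s,\ 3d-r-s,\ 4d-2r-s)$. So $\Psi$ preserves $Z=(2d-r,\ s-r)$. We claim that $Z>0$, in the lexicographic order, on non-zero objects of $\cM$. An object of $\cM$ with $2d-r=0$ is built from skyscraper sheaves, which have $s-r=1$, and shifts $F[1]$ of slope-stable sheaves with $v(F)=(2d,d,s)$. For the latter, $4d(s-d)=\chi(F,F)\le2$ gives $s\le d<2d$, so $Z(F[1])>0$. This proves the claim.

Put $\cM'=\Psi\cM$. By the claim, $\cM[1]\cap\cM'=0$. Lemma \ref{lem:simple}(3) gives
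\[
\cM\le g\cA\le g^2\cA\le g^2\cM=\cM'[1],
\]
and applying $\Psi$ gives $\cM'\le\cM[1]$. So each $A\in\cM'$ lies in a triangle $B[1]\to A\to A'$ with $B\in\cM$ and $A'\in\D^{\ge0}_\cM\subset\D^{\ge-1}_{\cM'}$. The triangle shows that $B[1]\in\D^{\ge0}_{\cM'}$, while $B[1]\in\cM[1]\subset\D^{\le0}_{\cM'}$. Thus $B[1]\in\cM[1]\cap\cM'=0$. This shows that $\cM'\le\cM$, and applying $\Psi$ gives equality.
\end{proof}

\begin{prop}\label{prop:g}
Let $E\in\Sigma$.
\begin{enumerate}
\item Some $g^jE$ is negative.
\item If $E$ is negative and $0<j<m$, then $\ell(g^jE)>\ell(E)$ and $g^jE$ is positive.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Otherwise $\eps_{g^j\cA}(E)=(-1)^j$ for all $j$. If $n=1$, this contradicts Corollary \ref{cor:triangle} for the hearts
\[
\cA\le g\cA\le g^2\cA\le g^3\cA=\cA[1].
\]
If $n=2$, then $\Psi$ preserves $\cM$ and exchanges the cones. Replacing $E$ by $g^2E$ if necessary, we may therefore assume that $\eps_\cM(E)=1$. We then contradict Corollary \ref{cor:triangle} for the hearts
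\[
\cM\le g\cA\le g^2\cA\le g^2\cM=\cM[1].
\]

(2) Put $\cB_0=\cA$, $\cB_{1/2}=\Coh^{1/2}$ and $\cB_1=g\cA$. Write $w_\beta=w_{\cB_\beta}$ and $\ell_\beta=\deg_\beta w_\beta$. Then $\ell_0=\ell$, and $\ell_1(gF)=\ell(F)$ for all $F$ by \eqref{eq:matrices}. For $\beta<\beta'$ the heart $\cB_{\beta'}$ is a tilt of $\cB_\beta$, and the corresponding objects $Q^i$ satisfy $\deg_\beta Q^i\ge0\ge\deg_{\beta'}Q^i$. So \eqref{eq:w} gives $\ell_\beta\ge\deg_\beta w_{\beta'}$ and $\ell_{\beta'}\ge\deg_{\beta'}w_\beta$. Equivalently,
\begin{equation}\label{eq:convex}
\rk w_{\beta'}(F)\ \le\ \frac{\ell_\beta(F)-\ell_{\beta'}(F)}{\beta'-\beta}\ \le\ \rk w_\beta(F)\qquad\text{for all }F.
\end{equation}
Since $E$ is negative, $\rk w_0(E)<0$ and $\rk w_1(gE)>0$. Applying \eqref{eq:convex} to $E$ and to $gE$, we obtain
\[
\ell(g^{-1}E)=\ell_1(E)>\ell(E),\qquad \ell(gE)>\ell_1(gE)=\ell(E).
\]
This leaves only the case $n=j=2$. There \eqref{eq:convex} gives $\ell_{1/2}(E)>\ell(E)$ and $\rk w_{1/2}(E)<0$. By Lemma \ref{lem:diagonal}, $w_{1/2}(\Psi E)=\Psi w_{1/2}(E)\in C$. Applying \eqref{eq:convex} to $\Psi E$ gives
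\[
\ell(g^2E)>\ell_{1/2}(\Psi E)=\ell_{1/2}(E)>\ell(E).
\]
Finally, if $g^jE$ were negative, the inequality just proved would give $\ell(E)=\ell(g^{m-j}g^jE)>\ell(g^jE)$, a contradiction.
\end{proof}

\subsection{The tree}

Let $\Gamma=\Z*\Z/m$ be the abstract free product, with generators denoted $T$ and $g$.

\begin{prop}\label{prop:pingpong}
The functors $T$ and $g$ define a transitive action of $\Gamma$ on $\Sigma$, in which the stabiliser of $\cO$ is $\langle T\rangle$. An element $E\in\Sigma$ satisfies $h(\cO,E)=m$ if and only if $E=T^kg^{\pm1}\cO$ for some $k$.
\end{prop}

\begin{proof}
Let $E\neq\cO$. By Proposition \ref{prop:T}, a power of $T$ makes $E$ positive without changing its height. By Proposition \ref{prop:g}, a power of $g$ then makes it negative, and strictly lowers its height. Repeating this, we reach $\cO$. So $T$ and $g$ generate a transitive group. When $n=1$, the functor $\iota^*$ commutes with both and fixes $\cO$, so it acts trivially on $\Sigma$. Thus $g^m$ acts trivially in both cases, and $\Gamma$ acts.

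An element $\gamma\in\Gamma\setminus\langle T\rangle$ has the form $T^{k_l}g^{j_l}\cdots T^{k_1}g^{j_1}T^{k_0}$, where $l\ge1$, $0<j_i<m$, and $k_i\ne0$ for $0<i<l$. Apply it to the negative object $\cO=T^{k_0}\cO$, one syllable at a time. Each $g^{j_i}$ takes a negative object to a positive one of greater height. Each intermediate $T^{k_i}$ takes that to a negative one of the same height. Hence
\begin{equation}\label{eq:length}
\ell(\gamma\cO)\ge l,
\end{equation}
and in particular $\gamma\cO\neq\cO$.

Suppose that $h(\cO,E)=m$. Then $E\ne\cO$, and after applying a power of $T$ we may assume that $w_\cA(E)=(r,d,s)\in C$. Since $w_\cA(\cO)=-(1,0,1)$, Lemma \ref{lem:sign}(1) gives $r+s\le m$. Therefore
\[
nd^2<rs\le(n+2)^2/4,
\]
which for $n=1,2$ forces $\ell(E)=d\le1$. By \eqref{eq:length}, $E=T^kg^j\cO$ with $0<j<m$. It remains to note that $h(\cO,g^{\pm1}\cO)=h(\cO,\cO(1))=m$, whereas for the quartic $v(g^2\cO)=(3,2,3)$ gives $h(\cO,g^2\cO)\ge6$.
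\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Take the Bass--Serre tree of $\Gamma$, whose two classes of vertices are $\Gamma/\langle T\rangle=\Sigma$ and $\Gamma/\langle g\rangle$. The neighbours of the vertex $\gamma\langle g\rangle$ form the \emph{polygon} $\gamma\Pi$, where $\Pi=\{\cO,g\cO,\dots,g^{m-1}\cO\}$.

Consider also the graph on $\Sigma$ which joins $E$ to $F$ when $h(E,F)=m$. By Proposition \ref{prop:pingpong}, it is obtained from the tree by replacing each vertex $\gamma\langle g\rangle$ by an $m$-cycle through its neighbours. So its embedded cycles are exactly the polygons. Every autoequivalence preserves $h$, hence permutes the polygons, and hence acts on the tree. Since $\Gamma$ normalises $G^0$, it suffices to find the stabilisers of $\Pi$ and $\cO$ in $G^0$.

By \eqref{eq:matrices}, the slopes of the elements of $\Pi$ are $0,1,\frac12$ if $n=1$, and $0,1,\frac23,\frac13$ if $n=2$. They are distinct, so any $\Phi\in G^0$ preserving $\Pi$ fixes each $g^j\cO$. It therefore commutes with each twist $T_{g^j\cO}=g^jTg^{-j}$. By transitivity of $\Gamma$, every element of $\Sigma$ is obtained from an element of $\Pi$ by a word in these twists. So $\Phi=1$. Thus polygons, and hence edges, have trivial stabilisers.

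The polygons containing $\cO$ are the $T^k\Pi$, and they are distinct. So $T^2\in G^0$ has infinite order, and any $\Phi\in G^0$ fixing $\cO$ takes $\Pi$ to some $T^k\Pi$. For odd $k$ the object $T^kg\cO$ has slope $-1/(n+1)$, which does not occur in $\Pi$. Hence $k$ is even, and $\Phi=T^k$ by the previous paragraph.
\end{proof}

\section{Homological mirror symmetry}\label{sec:hms}

In this section we recall the two examples, and state the results about their Fukaya categories that we use.

\subsection{Examples}\label{sec:examples}

We follow \cite{SS,GP}. Let $c=3$ or $c=1$, and put
\[
W=z_1+z_2+z_3+\frac{1}{z_1z_2z_3^{\,c}}.
\]
Its Newton polytope is a reflexive simplex. The lattice points on the edges of the polar dual simplex are indexed by the set $\Xi$ of the $22$ monomials of degree $c+3$ on $\bP(1,1,1,c)$ which involve at most two variables. Let $V$ be the toric variety of a projective simplicial refinement of the normal fan with these $22$ rays.

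If $t$ is not one of the finitely many critical values of $W$, then the closure $X_t\subset V$ of $\{W=t\}$ is a $K3$ surface in the smooth locus of $V$. These surfaces form a smooth family. The surface $X=X_0$ is the \emph{mirror double plane} if $c=3$, and the \emph{mirror quartic} if $c=1$. Its boundary curves $D_p$, $p\in\Xi$, span a $19$-dimensional subspace of $H^{1,1}(X;\R)$.

A K\"ahler form $\omega$ on $X$ is \emph{ambient} if it is restricted from $V$. It is \emph{ambient-irrational} if, in addition, $[\omega]$ lies in no proper rational subspace of the span of the $D_p$. A very general ambient form has this property. Fix such a form. By averaging and Moser's theorem, we may assume that the form on $V$ is invariant under the compact torus.

The vectors $\lambda\in\R_{>0}^\Xi$ with $[\omega]=\sum\lambda_p[D_p]$ form a non-empty open subset of a three-dimensional affine space (the interior of the moment polytope). By irrationality, that space lies in no rational hyperplane. So we may choose the $\lambda_p$ to be linearly independent over $\Q$.

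\subsection{The mirror equivalence}

Let $\Lambda$ be the universal Novikov field over $\C$, which is algebraically closed, and let $\val$ be its valuation. Let $\D\mathcal{F}(X,\omega)$ be the split-closed derived Fukaya category over $\Lambda$. The following is a special case of \cite[Theorem C]{GP}.

\begin{thm}[Sheridan--Smith]\label{thm:hms}
There are $b_p\in\Lambda$ with $\val(b_p)=\lambda_p$, and a $\Lambda$-linear exact equivalence $\D\mathcal{F}(X,\omega)\simeq\D(Y)$, where
\[
Y=\Big\{x_0x_1x_2x_3=\sum_{p\in\Xi}b_px^p\Big\}\subset\bP(1,1,1,c)_\Lambda.
\]
\end{thm}

We also use the following standard properties of the Fukaya category; see \cite{SeiBook}, and \cite{SeiQuartic} for the setting of $K3$ surfaces.
\begin{enumerate}
\item[(F1)] A graded Lagrangian sphere defines a spherical object. With the orientations induced by the gradings, $\chi(L,L')=-[L]\cdot[L']$.
\item[(F2)] The group $\pi_0\Symp(X,\omega)$ acts by autoequivalences, defined up to isomorphism and shift, with $\phi$ taking $L$ to $\phi(L)$.
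\item[(F3)] The Dehn twist $\tau_L$ satisfies $\tau_L(L')\cong T_L(L')$ for Lagrangian spheres $L,L'$.
\end{enumerate}
Property (F3) is needed only for the statement about $K(X,\omega)$.

\subsection{The Picard rank of the mirror}

\begin{lem}\label{lem:picard}
The surface $Y$ is a smooth double plane or quartic, and $\Pic(Y)$ is generated by $\cO(1)$.
\end{lem}

\begin{proof}
Distinct monomials in the $b_p$ have distinct valuations, so the $b_p$ are algebraically independent over $\C$. Consider the orbit of $x_0x_1x_2x_3$ under graded automorphisms $\alpha$ of the polynomial ring. Its tangent space is spanned by the monomials of degree $c+3$ involving at least three variables, which are exactly those outside $\Xi$. So the map
\[
(\alpha,u)\mapsto\alpha\Big(x_0x_1x_2x_3-\sum u_px^p\Big)
\]
to the space of forms of degree $c+3$ is submersive at $(\mathrm{id},0)$, and hence dominant. After a field extension and a generic change of coordinates, $Y$ therefore becomes the generic hypersurface of that degree. By the Noether--Lefschetz theorem, the geometric generic double plane or quartic is smooth with Picard group generated by $\cO(1)$, cf.\ \cite{HuyBook}. Smoothness descends along a field extension, and Picard groups inject.
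\end{proof}

\section{Symplectic consequences}\label{sec:symp}

We identify $\D\mathcal{F}(X,\omega)$ with $\D(Y)$, to which Theorem \ref{thm:tree} applies by Lemma \ref{lem:picard}.

\subsection{Lagrangian spheres}

Let $N=[\omega]^\perp\cap H^2(X;\Q)$. By irrationality this is the orthogonal complement of the $D_p$. So it has signature $(2,1)$, and $N\otimes\C$ contains the class of the holomorphic volume form $\Omega$.

\begin{lem}\label{lem:spheres}
The classes of Lagrangian spheres in $X$ span $N$, and there are infinitely many such classes.
\end{lem}

\begin{proof}
On $\R_{>0}^3$ the function $W$ is proper and strictly convex in logarithmic coordinates. So $X_t\cap\R_{>0}^3$ is a sphere for large real $t$. It is Lagrangian, since an invariant K\"ahler form on $V$ vanishes on $\R_{>0}^3$. Moser's theorem transports it to a Lagrangian sphere $L\subset X$. Put $\delta=[L]\in N$, so that $\delta^2=-2$.

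We have $\delta\cdot\Omega\ne0$. Otherwise $\delta$ would have type $(1,1)$, and one of $\pm\delta$ would be effective by Riemann--Roch, contradicting $\delta\cdot[\omega]=0$.

Let $\zeta=e^{2\pi i/(c+3)}$. Since $W(\zeta z)=\zeta W(z)$, multiplication by $\zeta$ defines an automorphism $\sigma$ of $(X,\omega)$. As $\Omega$ is the residue of $W^{-1}\prod d\log z_i$, we have $\sigma^*\Omega=\zeta^{-1}\Omega$. So $\sigma$ has three distinct eigenvalues on $N\otimes\C$. The eigenlines are spanned by $\Omega$, by $\overline\Omega$, and by a real vector of negative square orthogonal to both. The class $\delta$ has a non-zero component in each of them, because $\delta\cdot\Omega\ne0$ and $\delta^2<0$. Hence the classes of $L$, $\sigma L$ and $\sigma^2L$ form a basis of $N$.

Finally, $[L]$ and $[\sigma L]$ are independent vectors of negative square, so they span a plane of signature $(1,1)$. The product of the two reflections in these vectors acts on that plane with positive real eigenvalues different from $1$. By the Picard--Lefschetz formula, the spheres $(\tau_L\tau_{\sigma L})^k(L)$ therefore have distinct classes.
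\end{proof}

\begin{cor}\label{cor:mukai}
There is a linear isomorphism $N\to\Q^3$ taking $[L]$ to $v(L)$ for every graded Lagrangian sphere $L$.
\end{cor}

\begin{proof}
Define the map on a basis of $N$ consisting of classes of spheres $L_i$. By (F1) it takes the intersection form to $-\chi$, so it is an isomorphism. For any $L$, the image of $[L]$ and the vector $v(L)$ have the same pairings with the $v(L_i)$, so they are equal.
\end{proof}

\subsection{The Torelli group}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F2) and Corollary \ref{cor:mukai}, a symplectomorphism acts on Mukai vectors as it does on $N$, once its shift is suitably chosen. So we obtain a homomorphism $I(X,\omega)\to G^0$. Let $\bar I$ be its image. By Theorem \ref{thm:tree}, $\bar I$ is countable, and acts on a tree without inversions and with trivial edge stabilisers. The structure theorem for such actions \cite[I.5.4]{Ser} gives
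\begin{equation}\label{eq:free}
\bar I\ \cong\ F*\big(\mathop{\ast}_{S\in R}\bar I_S\big).
\end{equation}
Here $F$ is free, $R$ is a suitable set of representatives for the $\bar I$-orbits in $\Sigma$, and $\bar I_S\subset\langle T_S^2\rangle\cong\Z$ is the stabiliser of $S$. In particular $\bar I$ is free.

Let $R'\subset R$ consist of the elements represented by Lagrangian spheres. The group $\bar I$ preserves this property, and preserves Mukai vectors up to sign. So $R'$ is infinite, by Lemma \ref{lem:spheres} and Corollary \ref{cor:mukai}.

For $L\in R'$, both $\tau_L$ and $T_L$ fix $L\in\Sigma$, and both act on Mukai vectors by the reflection in $v(L)$. So $T_L^{-1}\tau_L$ lies in the stabiliser of $L$ in $G^0$, and $\tau_L$ acts on $\Sigma$ as an odd power of $T_L$. Hence $\tau_L^2$ has non-trivial image in $\bar I_L$, and $\bar I_L\cong\Z$. Projecting \eqref{eq:free} onto the factors indexed by $R'$ gives a surjection
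\[
I(X,\omega)\twoheadrightarrow\mathop{\ast}_{L\in R'}\bar I_L
\]
onto a free group of countably infinite rank.

By (F3), $T_L^{-1}\tau_L$ also fixes every other Lagrangian sphere in $\Sigma$. It therefore fixes an edge of the tree, and is trivial in $G^0$. So $\bar I_L$ is generated by the image of $\tau_L^2\in K(X,\omega)$, and the restriction of our surjection to $K(X,\omega)$ is surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} A.~Bapat, A.~Deopurkar and A.~M.~Licata, \emph{Spherical objects and stability conditions on 2-Calabi--Yau quiver categories}, arXiv:2108.09155.

\bibitem{BB} A.~Bayer and T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. \textbf{166} (2017), 75--124.

\bibitem{Bri} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem{CK} A.~Canonaco and R.~L.~Karp, \emph{Derived autoequivalences and a weighted Beilinson resolution}, J. Geom. Phys. \textbf{58} (2008), 743--760.

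\bibitem{HW} W.~Hara and M.~Wemyss, \emph{Spherical objects in dimensions two and three}, arXiv:2205.11552.

\bibitem{HuyAb} D.~Huybrechts, \emph{Derived and abelian equivalence of K3 surfaces}, J. Algebraic Geom. \textbf{17} (2008), 375--400.

\bibitem{HuyBook} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005), 385--435.

\bibitem{Kaw} K.~Kawatani, \emph{A hyperbolic metric and stability conditions on K3 surfaces with $\rho=1$}, preprint, 2012.

\bibitem{Kea} A.~Keating, \emph{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. \textbf{7} (2014), 436--474.

\bibitem{Kuz} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019), 239--267.

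\bibitem{ME} J.~Mu\~noz-Ech\'aniz, \emph{Configurations of Lagrangian spheres in K3 surfaces}, arXiv:2507.15039.

\bibitem{NV} A.~Nordskova and M.~Van den Bergh, \emph{Groups generated by spherical twists on K3 surfaces and full exceptional collections on Fano threefolds}, arXiv:2412.06023.

\bibitem{Pol} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007), 109--134.

\bibitem{SeiBook} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{SeiDehn} P.~Seidel, \emph{Lectures on four-dimensional Dehn twists}, in: Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008, 231--267.

\bibitem{SeiQuartic} P.~Seidel, \emph{Homological mirror symmetry for the quartic surface}, Mem. Amer. Math. Soc. \textbf{236} (2015), no.~1116.

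\bibitem{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{SS} N.~Sheridan and I.~Smith, \emph{Symplectic topology of K3 surfaces via mirror symmetry}, J. Amer. Math. Soc. \textbf{33} (2020), 875--915.

\bibitem{GP} N.~Sheridan and I.~Smith, \emph{Homological mirror symmetry for generalized Greene--Plesser mirrors}, Invent. Math. \textbf{224} (2021), 627--682.

\bibitem{Smi} G.~Smirnov, \emph{Symplectic mapping class groups of K3 surfaces and Seiberg--Witten invariants}, Geom. Funct. Anal. \textbf{32} (2022), 280--301.

\end{thebibliography}

\end{document}
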